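\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}
\newtheorem*{problem}{Problem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corB}{Corollary B}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\pr}{\operatorname{pr}}

\title[A short proof of the Torelli theorem for Quot schemes]{A short proof of the Torelli theorem for Quot schemes of vector bundles on curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bansal, Sarkar and Vats classified the isomorphisms between Quot schemes of length $d\geq 2$ torsion quotients of rank $r\geq 2$ vector bundles on curves: up to one explicit involution, they come from isomorphisms of the projectivized bundles. We give a short elementary proof of the full theorem. The main point is that an isomorphism respects a complete family of subvarieties parametrized by $\PP(E)\times C^{(d-1)}$, and therefore lifts to $\PP(E)^d$. The proof uses no braid groups, no sheaves of Lie algebras, and no information on the singularities of the Hilbert--Chow morphism.
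\end{abstract}

\maketitle

\section{Introduction}

All varieties are complex, and points are closed points. Let $E$ be a vector bundle on a smooth projective curve $C$, and let $Q_d(E,C)$ be the Quot scheme of subsheaves of $E$ of colength $d$. An isomorphism $\gamma\colon\PP(E)\to\PP(E')$ covering an isomorphism of curves $h\colon C\to C'$ comes from an isomorphism $E\cong h^*E'\otimes L$, with $L$ a line bundle. Transporting subsheaves along it gives an isomorphism $\gamma_*\colon Q_d(E,C)\to Q_d(E',C')$. Isomorphisms of this form are called \textit{natural}.

\begin{problem}
Which isomorphisms $Q_d(E,C)\to Q_d(E',C')$ are not natural?
\end{problem}

The identity component of $\Aut(Q_d(E,C))$ was computed by Biswas, Dhillon and Hurtubise \cite{BDH} for trivial $E$ in genus at least $2$. Gangopadhyay \cite{Ga} computed it for all bundles of rank at least $3$, and for semistable bundles of rank $2$ in genus at least $2$. Bansal, Sarkar and Vats \cite{BSV} then solved the problem. They found a non-natural involution $\alpha_{C,r}$ of $Q_2(\OO_C^{\oplus r},C)$, recalled in \S\ref{involution}, and proved that it is the only exception. We keep the letters that their results have in \cite{BSV}. Their main theorem is the following.

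\begin{thmB}
Let $d,r\geq 2$, and let $E$ and $E'$ be vector bundles of rank $r$ on smooth projective curves $C$ and $C'$. For every isomorphism $\sigma\colon Q_d(E,C)\to Q_d(E',C')$, either
\begin{enumerate}
\item $\sigma$ is natural, or
\item $d=2$, both $E$ and $E'$ are line bundle twists of trivial bundles, and $\sigma\circ\alpha_{C,r}$ is natural.
\end{enumerate}
\end{thmB}

Write $\Aut_*(\PP(E))$ for the group of automorphisms of $\PP(E)$ that cover an automorphism of $C$.

\begin{corB}
Let $d,r\geq 2$. The group $\Aut(Q_d(E,C))$ is $\Aut_*(\PP(E))\times\mathbb{Z}/2\mathbb{Z}$ if $d=2$ and $E$ is a twist of a trivial bundle, with $\alpha_{C,r}$ generating the second factor. Otherwise it is $\Aut_*(\PP(E))$.
\end{corB}

The proof in \cite{BSV}, the only one we know of, first descends $\sigma$ to the symmetric powers, using results of Gangopadhyay and Sebastian on Picard groups and nef cones. Ito's description of the singularities of punctual Quot schemes shows that the descended map preserves the big diagonal, that is, the locus of non-reduced divisors. The following theorem is then applied.

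\begin{thmA}
If an isomorphism $C^{(d)}\to C'^{(d)}$ carries the big diagonal onto the big diagonal, then it is induced by an isomorphism $C\to C'$.
\end{thmA}

In genus at least $2$, this is deduced in \cite{BSV} from a theorem of An on surface braid groups and a theorem of Chen and Salter on configuration spaces. Finally, the bundle is recovered from a sheaf of Lie algebras on $C^{(d)}$ and its centroid. That step rests on the computation, by Biswas, Gangopadhyay and Sebastian, of the direct image of the tangent bundle of the Quot scheme.

We prove Theorem B without any of these inputs. A general fibre of the Hilbert--Chow morphism is a product of $d$ fibres of $\PP(E)$, and a short intersection computation shows that $\sigma$ acts on it factor by factor. The difficulty is to control these maps of factors when points of $C$ collide. To do so we consider the \textit{slices} of the product, obtained by fixing one coordinate. They extend to a family of pairwise distinct subvarieties indexed by the smooth projective variety $\PP(E)\times C^{(d-1)}$, and Zariski's main theorem shows that $\sigma$ induces an isomorphism of the parameter spaces. So the maps of factors extend across all collisions. They are then forced to be constant, because $\PGL_r$ is affine.

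Several ingredients come from earlier work. The reduction to rank $2$ and genus $0$ at the start of Claim \ref{fibres} follows \cite[Claim 4.6]{BSV}. The tower of flags in \S\ref{flags} is taken from Krug \cite{Kr}, who globalized a construction of Gangopadhyay and Sebastian \cite{GS}. The rational map $\PP(E)^d\dashrightarrow Q_d(E,C)$ was used in \cite{Ga} to compute vector fields. Lifting to a Cartesian power is a standard strategy for Hilbert schemes of points, see \cite{BOR} and \cite{HSC}. Recovering a curve from a family of Hecke modifications is familiar from moduli spaces of stable bundles, see \cite{HR} and \cite{Su}. What we add is the use of slices and the treatment of genus $0$ in Claim \ref{fibres}.

Theorem B and Corollary B are proved in \S\S2--4. Although Theorem A is no longer needed for them, \S5 gives it a short independent proof. We do not treat the further results of \cite{BSV} on unequal lengths and on Kummer--Quot schemes.

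\section{Preliminaries}

In \S\S2--4 we fix $d,r\geq 2$ and use the following notation.
\begin{itemize}
\item $Q=Q_d(E,C)$. It is a smooth irreducible projective variety, see \cite[\S2]{BFP}.
\item $\pi\colon P=\PP(E)\to C$ is the bundle of one-dimensional quotients, and $P_x=\pi^{-1}(x)$. A point $p\in P$ corresponds to a subsheaf $K_p\subset E$ of colength one.
\item For a torsion sheaf $F$ on $C$, we put $\dv(F)=\sum_x\operatorname{length}(F_x)\,x$.
\item A prime marks the corresponding object for $(E',C')$.
\item A property holds for a \textit{general} point if it holds on a dense open set.
\end{itemize}

\subsection{The Hilbert--Chow morphism}
This is the morphism $\varphi\colon Q\to C^{(d)}$, $K\mapsto\dv(E/K)$, defined by the determinant of the universal inclusion \cite[\S2.2]{BFP}. Let $F_D$ be its reduced fibre over $D$. If $D=x_1+\dots+x_d$ is a reduced divisor, the Chinese remainder theorem gives an isomorphism
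\[
P_{x_1}\times\dots\times P_{x_d}\xrightarrow{\ \sim\ }F_D,\qquad
(p_1,\dots,p_d)\longmapsto\langle p_1,\dots,p_d\rangle:=K_{p_1}\cap\dots\cap K_{p_d}.
\]
Such points are dense in $Q$, and a natural isomorphism acts on them by
\begin{equation}\label{natural}
\gamma_*\langle p_1,\dots,p_d\rangle=\langle\gamma(p_1),\dots,\gamma(p_d)\rangle.
\end{equation}

\subsection{Flags and Hecke lines}\label{flags}
Let $\mathcal{J}$ be a family of colength $n-1$ subsheaves of $E$ parametrized by a variety $S$. It is a vector bundle on $C\times S$. A point of $\PP(\mathcal{J})$ over $(x,s)$ is a surjection $\mathcal{J}_s\to\CC_x$ up to scalar, and the kernels of these surjections form a family of colength $n$ subsheaves of $E$ parametrized by $\PP(\mathcal{J})$.

Iterating this construction from $E$ gives smooth irreducible projective varieties $Y_n$ parametrizing flags $E\supset K_1\supset\dots\supset K_n$, where $K_i$ has colength $i$ (see \cite[\S4]{Kr}). Thus $Y_1=P$, and $Y_n\to C\times Y_{n-1}$ is a $\PP^{r-1}$-bundle. Put $Y=Y_d$, and let $e\colon Y\to Q$ send a flag to $K_d$. Every subsheaf of finite colength is the last term of a flag, since its quotient has a composition series.

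Fix a subsheaf $J\subset E$ of colength $d-1$ and a point $x\in C$. As a surjection $J\to\CC_x$ runs through a line of $\PP(J|_x)$, its kernel traces out a curve in $Q$, which we call a \textit{Hecke line}. Hecke lines are the images of the lines in the fibres of $Y\to C\times Y_{d-1}$. Hence they are all numerically equivalent.

\subsection{Slices}
Let $B=P\times C^{(d-1)}$. The \textit{slice} attached to $b=(p,A)\in B$ is the set
\[
Z_b=\{K\in Q\mid K\subset K_p,\ \dv(K_p/K)=A\}.
\]
If $\pi(p)+A$ is reduced, then $Z_b$ is the subset of the product $F_{\pi(p)+A}$ on which the coordinate in $P_{\pi(p)}$ equals $p$.

Let $q\colon Y\to B$ send a flag to $(K_1,\dv(K_1/K_d))$. It is the composite of a tower of projective bundles $Y\to P\times C^{d-1}$ with the finite flat map $P\times C^{d-1}\to B$. So $q$ is flat. Taking composition series of $K_p/K$, we see that
\begin{equation}\label{image}
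Z_b=e(q^{-1}(b))\qquad\text{for all }b\in B.
\end{equation}

\begin{lemma}\label{distinct}
The set $Z_b$ determines $b$.
\end{lemma}

\begin{proof}
Let $b=(p,A)$ with $A=\sum n_xx$. At each point $x$ of $A$, choose a uniformizer $t$ and a basis $v_1,\dots,v_r$ of the stalk of $K_p$. Replacing $v_1$ by $t^{n_x}v_1$ at all these points defines a member of $Z_b$. Doing the same with $v_2$ instead defines another, and the sum of these two subsheaves is $K_p$. Hence $K_p=\sum_{K\in Z_b}K$. This determines $p$, and then $A=\dv(K_p/K)$ for any $K\in Z_b$.
\end{proof}

\subsection{The involution}\label{involution}
We recall the definition from \cite[\S2.7]{BSV}. Let $d=2$ and $E=\OO_C^{\oplus r}$, so that $P=C\times\PP^{r-1}$. The determinant of the universal inclusion cuts out the divisor $\mathcal{D}\cong C^2\times_{C^{(2)}}Q$ in $C\times Q$. By Cramer's rule, the universal quotient is a quotient of $\OO_{\mathcal{D}}^{\oplus r}$. Its pullback under the involution of $\mathcal{D}$ exchanging the factors of $C^2$ is again a flat family of quotients of $E$. The classifying morphism $\alpha=\alpha_{C,r}\colon Q\to Q$ satisfies
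\begin{equation}\label{alpha}
\alpha\langle(x,u),(y,v)\rangle=\langle(y,u),(x,v)\rangle\qquad(x\neq y).
\end{equation}
In particular $\alpha^2=\id$. Twisting $E$ by a line bundle changes neither $P$ nor $Q$, so $\alpha$ is also defined for twists of $\OO_C^{\oplus r}$.

\section{Isomorphisms of Cartesian powers}

The following elementary lemma takes the place of Theorem A in our argument.

\begin{lemma}\label{powers}
Let $f\colon C^d\to C'^d$ be an $S_d$-equivariant isomorphism. There is an isomorphism $h\colon C\to C'$ such that either $f=h\times\dots\times h$, or $d=2$ and $f(x,y)=(h(y),h(x))$.
\end{lemma}

\begin{proof}
The fixed locus of $S_d$ is the small diagonal, so $f$ restricts there to an isomorphism $h\colon C\to C'$. Identifying the curves by $h$, we may assume that $C=C'$ and that $f=(f_1,\dots,f_d)$ fixes the small diagonal pointwise. We must show that $f$ is the identity or, for $d=2$, the swap. Let $g$ be the genus of $C$.

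\medskip
\noindent\underline{\textbf{Case 1: $g\neq 1$.}}
Let $m\geq 0$ be the degree of $f_i$ as a function of $x_i$, and $n\geq 0$ its degree as a function of $x_j$ for $j\neq i$, the other variables being fixed. These numbers do not depend on the fixed values, nor, by equivariance, on $i$ and $j$. Restricting $f^*\omega_{C^d}\cong\omega_{C^d}$ to a curve $C\times\{\mathrm{pt}\}$ and dividing degrees by $2g-2$, we get
\[
m+(d-1)n=1.
\]
So either $(m,n)=(1,0)$, or $d=2$ and $(m,n)=(0,1)$. In both cases each $f_i$ depends on a single variable. It equals that variable, because $f$ fixes the small diagonal.

\medskip
\noindent\underline{\textbf{Case 2: $g=1$.}}
Choose an origin on $C$. Then $f$ is a group automorphism, and equivariance gives
\[
f_i=ax_i+b(x_1+\dots+x_d)\qquad\text{with }a,b\in\operatorname{End}(C)\subset\CC,\quad a+db=1.
\]
Recall that an endomorphism $c$ has degree $|c|^2$. Since $f(x,-x,0,\dots,0)=(ax,-ax,0,\dots,0)$, the endomorphism $a$ is injective, so $|a|=1$. Thus $d|b|=|1-a|\leq 2$. If $b=0$, then $f$ is the identity. Otherwise $|b|\geq 1$, which forces $d=2$, $a=-1$ and $b=1$. Then $f$ is the swap.
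\end{proof}

\section{Isomorphisms of Quot schemes}

We now prove Theorem B and Corollary B.

\medskip
\noindent\textit{Proof of Theorem B:} We begin with the general fibres of $\varphi$.

\begin{claim}\label{fibres}
For general $D=x_1+\dots+x_d$, there are distinct points $x_1',\dots,x_d'\in C'$ and isomorphisms $\gamma_i\colon P_{x_i}\to P'_{x_i'}$, depending on $D$, such that
\[
\sigma\langle p_1,\dots,p_d\rangle=\langle\gamma_1(p_1),\dots,\gamma_d(p_d)\rangle\qquad\text{for all }p_i\in P_{x_i}.
\]
\end{claim}

\begin{proof}
Let $N$ be the pullback of an ample line bundle under $\varphi'\sigma\colon Q\to C'^{(d)}$, and let $a\geq 0$ be its degree on Hecke lines. For reduced $D$, the lines in each factor of $F_D$ are Hecke lines, so $N|_{F_D}\cong\OO(a,\dots,a)$. We show that $a=0$.

Suppose that $a>0$. Then $F_D\to C'^{(d)}$ is finite. As $\dim F_D=d(r-1)$, we must have $r=2$, and this map is surjective. So $C'^{(d)}$ is unirational, its Abel--Jacobi map is constant, and $C'\cong\PP^1$. Now $Y'$ is rational and dominates $Q'\cong Q$, hence also $C^{(d)}$. So $C\cong\PP^1$ as well. After a twist, $E=\OO(n)\oplus\OO$ with $n\geq 0$.

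Consider the subsheaves $\OO(n)\oplus\OO(-A)\subset E$ for $A\in C^{(d-1)}$. On $T=C\times C^{(d-1)}=\PP^1\times\PP^{d-1}$ the universal divisor has bidegree $(d-1,1)$, so these subsheaves form the bundle $\mathcal{J}=\OO(n,0)\oplus\OO(1-d,-1)$. By \S\ref{flags} we get a morphism $w\colon\PP(\mathcal{J})\to Q$ taking the fibres over $T$ to Hecke lines. We have
\[
\PP(\mathcal{J})=\PP(L\oplus\OO_T),\qquad\text{where }L=\OO(n+d-1,1)\text{ is ample because }d\geq 2.
\]
The tautological class $\xi$ of $\PP(L\oplus\OO_T)$ is nef, satisfies $\xi^{d+1}=L^d>0$, and is trivial on the section given by the quotient $\OO_T$. Write $w^*N=a\xi+\eta$, with $\eta$ pulled back from $T$. Since $N$ is nef, restricting to that section shows that $\eta$ is nef. Therefore
\[
(w^*N)^{d+1}\geq a^{d+1}\xi^{d+1}>0.
\]
This is impossible, as $N$ is pulled back from a variety of dimension $d$.

So $a=0$, and for each reduced $D$ the image $\sigma(F_D)$ lies in a fibre $F'_{D'}$. For general $D$ the divisor $D'$ is reduced, and then $\sigma(F_D)=F'_{D'}$ by dimension. Finally, an automorphism of $(\PP^{r-1})^d$ permutes the extremal rays of the nef cone, hence the $d$ projections. So $\sigma|_{F_D}$ is a product map once the points of $D'$ are suitably numbered.
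\end{proof}

In the notation of Claim \ref{fibres}, with $D'=x_1'+\dots+x_d'$, we have
\begin{equation}\label{general slice}
\sigma\bigl(Z_{(p,\,D-x_i)}\bigr)=Z'_{(\gamma_i(p),\,D'-x_i')}\qquad\text{for }p\in P_{x_i}.
\end{equation}
The key step is to pass from general slices to all slices.

\begin{claim}\label{all slices}
There is an isomorphism $\tau\colon B\to B'$ such that $\sigma(Z_b)=Z'_{\tau(b)}$ for all $b\in B$.
\end{claim}

\begin{proof}
Let
\[
R=\{(b,b')\in B\times B'\mid\sigma(Z_b)=Z'_{b'}\}.
\]
We first check that $R$ is closed. By \eqref{image}, the set $\{(b',K)\mid K\in Z'_{b'}\}$ is the image of $Y'$ in $B'\times Q'$, so it is closed. Hence
\[
\{(y,b')\in Y\times B'\mid\sigma(e(y))\notin Z'_{b'}\}
\]
is open, and so is its image under the flat morphism $q\times\id$. By \eqref{image} again, this image consists of the pairs $(b,b')$ with $\sigma(Z_b)\not\subset Z'_{b'}$. Thus $\sigma(Z_b)\subset Z'_{b'}$ is a closed condition. By symmetry, so is the opposite inclusion.

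Give $R$ its reduced structure. The projection $R\to B$ is injective by Lemma \ref{distinct}. Its image is closed, and is dense by \eqref{general slice}. So it is a bijective projective morphism onto a smooth complex variety, hence an isomorphism by Zariski's main theorem. By symmetry $R\to B'$ is an isomorphism too, and $R$ is the graph of the required $\tau$.
\end{proof}

Let $\lambda\colon P\times C^{(d-1)}\to P'$ be the first component of $\tau$. Define an $S_d$-equivariant morphism $\widetilde\sigma\colon P^d\to P'^d$ by
\begin{equation}\label{lift}
\widetilde\sigma(p_1,\dots,p_d)_i=\lambda\Bigl(p_i,\ \sum_{j\neq i}\pi(p_j)\Bigr).
\end{equation}
By \eqref{general slice}, its restriction to a general fibre of $\pi^d\colon P^d\to C^d$ is $\gamma_1\times\dots\times\gamma_d$. In particular,
\begin{equation}\label{compatible}
\sigma\langle\mathbf{p}\rangle=\langle\widetilde\sigma(\mathbf{p})\rangle\qquad\text{for general }\mathbf{p}\in P^d.
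\end{equation}
The morphism constructed in the same way from $\sigma^{-1}$ is inverse to $\widetilde\sigma$ on general fibres, so $\widetilde\sigma$ is an isomorphism.

Choose a section $s$ of $\pi$, and put $f=\pi'^d\circ\widetilde\sigma\circ s^d$. The identity $\pi'^d\circ\widetilde\sigma=f\circ\pi^d$ holds on general fibres, hence everywhere. The inverse of $\widetilde\sigma$ descends in the same way, so $f\colon C^d\to C'^d$ is an equivariant isomorphism. Thus $\widetilde\sigma$ maps \textit{every} fibre of $\pi^d$ isomorphically onto a fibre of $\pi'^d$, and by \eqref{lift} it is a product map on each. Consequently
\begin{equation}\label{factor}
\lambda(\,\cdot\,,x_2+\dots+x_d)\colon P_{x_1}\longrightarrow P'_{f_1(x_1,\dots,x_d)}
\end{equation}
is an isomorphism for all $(x_1,\dots,x_d)\in C^d$. Lemma \ref{powers} leaves two possibilities for $f$.

\medskip
\noindent\underline{\textbf{Case 1: $f=h\times\dots\times h$.}}
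For fixed $x\in C$, the maps \eqref{factor} define a morphism
\[
C^{(d-1)}\longrightarrow\operatorname{Isom}(P_x,P'_{h(x)})\cong\PGL_r.
\]
Its source is projective and its target is affine, so it is constant. Hence $\lambda(p,A)=\gamma(p)$ for a morphism $\gamma\colon P\to P'$ covering $h$. Then $\widetilde\sigma=\gamma\times\dots\times\gamma$, so $\gamma$ is an isomorphism. By \eqref{natural} and \eqref{compatible}, $\sigma=\gamma_*$.

\medskip
\noindent\underline{\textbf{Case 2: $d=2$ and $f(x,y)=(h(y),h(x))$.}}
Now $\lambda(\,\cdot\,,y)$ maps each $P_x$ isomorphically onto $P'_{h(y)}$. Fixing $y$ trivializes the bundle $P$, and fixing $x$ trivializes $P'$. So $E$ and $E'$ are twists of trivial bundles. In these trivializations,
\[
\lambda((x,u),y)=(h(y),M(x,y)u)
\]
for a morphism $M\colon C^2\to\PGL_r$, which is again constant. By \eqref{compatible}, at a general point we have
\[
\sigma\langle(x,u),(y,v)\rangle=\langle(h(y),Mu),(h(x),Mv)\rangle.
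\]
Comparing with \eqref{natural} and \eqref{alpha} gives $\sigma=(h\times M)_*\circ\alpha$. So $\sigma\circ\alpha$ is natural.
\qed

\medskip
\noindent\textit{Proof of Corollary B:}
By its description on general fibres, the lift \eqref{lift} of $\gamma_*$ is $\gamma\times\dots\times\gamma$. So $\gamma\mapsto\gamma_*$ is injective. Suppose that $d=2$ and $P=C\times\PP^{r-1}$. The lift of $\alpha$ covers the swap of $C^2$, so $\alpha$ is not natural. Since $\PGL_r$ is affine, every element of $\Aut_*(P)$ has the form $h\times M$, and $(h\times M)_*$ commutes with $\alpha$ by \eqref{natural} and \eqref{alpha}. Now apply Theorem B.
\qed

\section{Isomorphisms of symmetric powers}

This section is independent of the preceding ones. Let $C$ have genus $g$, and let $d\geq 2$. Write $\Delta\subset C^{(d)}$ for the big diagonal, and put $X_c=c+C^{(d-1)}$ for $c\in C$. Let $\theta$ be the pullback of the theta class under the Abel--Jacobi map $u\colon C^{(d)}\to\Pic^d(C)$. We use two classical facts: $u$ is the Albanese map, and there is a numerical equivalence
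\begin{equation}\label{diagonal class}
\Delta\equiv 2\bigl((d+g-1)X_c-\theta\bigr),
\end{equation}
see \cite[Chapter VIII, \S5]{ACGH}. The idea of recognizing the divisors $X_c$ by their class is also classical; compare \cite{CS}.

\medskip
\noindent\textit{Proof of Theorem A:}
Call the isomorphism $\psi$. The case $d=1$ is trivial, so let $d\geq 2$. The discriminant of $t^n+a_1t^{n-1}+\dots+a_n$ vanishes to order $n-1$ at the origin: it has weight $n(n-1)$ when $a_i$ has weight $i$, and it contains the monomial $a_n^{n-1}$. Locally $\Delta$ is defined by a product of discriminants, so it has multiplicity $d-k$ at a divisor with $k$ distinct points. Hence $\psi$ preserves the small diagonal $\{dx\mid x\in C\}\cong C$. We may therefore assume that $C=C'$ and $\psi(dx)=dx$ for all $x$, and we must show that $\psi=\id$.

By the Albanese property, $u\psi=\beta u$ for an automorphism $\beta$ of $\Pic^d(C)$. The fixed locus of $\beta$ is a translate of a closed subgroup. It contains all the $\OO_C(dx)$, whose differences generate $\Pic^0(C)$, so $\beta=\id$. Thus $\psi$ preserves $\theta$ as well as $\Delta$, and \eqref{diagonal class} gives $\psi^*X_c\equiv X_c$. Both $\psi^*X_c$ and $X_c$ meet the small diagonal only at $dc$. We claim that they are equal.

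If $g=0$, the small diagonal is a rational normal curve in $\PP^d$, and both divisors are its osculating hyperplane at $dc$. If $g\geq 1$, let $H$ be the pullback of $\psi^*X_c$ to $C^d$, so that $H\equiv\sum_i\pr_i^*c$. Since $H^2(C^d,\mathbb{Z})$ is torsion-free and $\Pic^0(C^d)=\Pic^0(C)^d$, we have $\OO(H)\cong L_1\boxtimes\dots\boxtimes L_d$ with $\deg L_i=1$. As $h^0(L_i)\leq 1$, the K\"unneth formula gives $H=\sum_i\pr_i^*c_i$ for some $c_i\in C$. Intersecting with the small diagonal shows that every $c_i$ equals $c$.

So $\psi^*X_c=X_c$ for all $c$, which means that $\psi(D)$ and $D$ always have the same support. Hence $\psi$ fixes every reduced divisor, and $\psi=\id$.
\qed

\end{document}
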